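\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\x{\underline{x}}
\def\H{\mathcal{H}}

\title{About the vanishing terms of algebraic series in several variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform Skolem-Mahler-Lech theorem for algebraic power series in several variables in characteristic zero. Let a series which is not a polynomial satisfy an equation of degrees $d_x$, $d_y$. Unless its singular hypersurfaces are related by a nontrivial homothety, at most $20\,d_x^2d_y^4$ of its homogeneous components vanish. Hence such a series is determined, up to a polynomial and among the series with the same singularities, by boundedly many components of arbitrary degrees. The same bound holds for the vanishing coefficients of an algebraic series in one variable whose singular points have transcendental quotients.
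\end{abstract}

\maketitle

\section{Introduction.}
Let $K$ be an algebraically closed field of characteristic zero, $\overline{\Q}$ its subfield of algebraic numbers, and $\x:=(x_1,\ldots,x_r)$. We write a series $f\in K[[\x]]$ as the sum $\sum_{n\geq 0}f_n$ of its homogeneous components, and we set $\mathcal{Z}(f):=\{n\in\N\ |\ f_n=0\}$. For rational series in one variable this set is well understood (see \cite{lech} and \cite{schmidt}):

\begin{theorem*}[Skolem-Mahler-Lech, Schmidt]
Let $f\in K[[t]]$ be rational. Then $\mathcal{Z}(f)$ is the union of a finite set and finitely many arithmetic progressions. If $f$ is not a polynomial and no quotient of two distinct poles is a root of unity, then the cardinality of $\mathcal{Z}(f)$ is bounded in terms of the degree of $f$.
\end{theorem*}

L. A. Rubel \cite[Problem 16]{rubel} asked whether the first assertion holds for the solutions of linear differential equations with polynomial coefficients, which include the algebraic series. It does if ``finite'' is weakened to ``of density zero'' \cite{bezivin,methfessel}. It also does when the coefficients satisfy a recurrence whose two extreme coefficients are constant \cite{bby,wibmer}, but the $p$-adic interpolation used there already fails for $(1-4t)^{-1/2}$ (see \cite[Section 4]{bby}). In positive characteristic, the vanishing coefficients of an algebraic series form an automatic set \cite{ab}. We know of no analogue of Schmidt's uniform bound for irrational algebraic series.

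Suppose now that $f$ is a root of a nonzero polynomial $P(\x,y)$ of total degree at most $d_x\geq 1$ in $\x$ and of degree at most $d_y$ in $y$. We then say that $f$ has \emph{degrees $(d_x,d_y)$}. M. Hickel and M. Matusinski \cite[Theorem 3.5]{hm} recover such a series from its \emph{initial} components, those of degree at most $2d_xd_y$. We consider the two problems which arise for components of \emph{arbitrary} degrees.

\noindent$\bullet$ \textbf{Counting the vanishing components.} Let $H(f)$ be the set of $\lambda\in\overline{\Q}^*$ such that $\x\mapsto\lambda\x$ maps some singular hypersurface of $f$, other than a cone, onto a singular hypersurface of $f$ (Definition \ref{defi:sing}). Our main result is the following (Theorem \ref{theo:several}).

\begin{theorem*}
Let $f\in K[[\x]]\setminus K[\x]$ have degrees $(d_x,d_y)$. If $H(f)\subseteq\{1\}$, then:
$$|\mathcal{Z}(f)|\leq 20\,d_x^2d_y^4.$$
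\end{theorem*}

The bound depends neither on $r$, nor on $K$, nor on the coefficients of $P$. If $H(f)$ consists of roots of unity or totally real numbers, arithmetic progressions may occur, and we still bound uniformly the number of zeros in each of the remaining residue classes. These statements come from their analogues in one variable (Theorem \ref{theo:one}), where the hypothesis $H(f)\subseteq\{1\}$ becomes the transcendence of the quotients of distinct singular points. There is also a version for iterated Puiseux series (Corollary \ref{coro:puiseux}).

\noindent$\bullet$ \textbf{Recognizing a series from arbitrary components.} Under the same hypothesis on the union of their singular hypersurfaces, two series which share more than $80\,d_x^2d_y^{10}$ components differ by a polynomial (Corollary \ref{coro:unique}). For the generic series in one variable, we find the exact number of coefficients which are algebraically independent whatever their positions (Proposition \ref{propo:generic}).

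The key step holds for every algebraic series in one variable. Its $n$-th coefficient is a sum of contributions of the singular points. We group two points together when their quotient is an algebraic number. Then, for all $n>d_x$ with at most $5\,d_x^2d_y^4$ exceptions, the sum vanishes only if each group of terms vanishes (Theorem \ref{theo:split}). The zeros of a single group are counted in Section \ref{section:descartes} with Laguerre's extension of Descartes' rule \cite[Part V]{ps}.

The closest earlier work concerns exponential polynomials over function fields \cite{bm,bmz,zannier,fp}, from which we take the use of a Wronskian. In that setting the Wronskian is a polynomial in $n$, up to an exponential factor, and its degree bounds the number of zeros. Our contributions are transcendental functions of $n$, so this argument is not available. We replace it by a computation of ranks with divergent series, followed by a reduction modulo exact forms of Picard-Fuchs type which is linear in $n$.

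We do not settle Rubel's problem for all algebraic series. In particular, our method says nothing new about a group of singular points with arbitrary algebraic quotients (Remark \ref{rem:open}).

\section{Preliminaries}\label{section:prelim}

In the proofs, we write $a:=d_x$ and $b:=d_y$.

\begin{defi}\label{defi:sing}
\begin{enumerate}
\item Let $f\in K[[t]]$ be algebraic. A point $\beta\in K^*$ is \textbf{singular} for $f$ if the minimal polynomial of $f$ over $K(t)$ does not have all its roots in $K[[t-\beta]]$.
\item Let $f$ be algebraic over $K(\x)$. An irreducible $\Gamma\in K[\x]$ is \textbf{singular} for $f$ if some place of $K(\x,f)$ above the $\Gamma$-adic valuation is ramified or is a pole of $f$.
\item For a set $\mathcal{S}$ of irreducible polynomials, $H(\mathcal{S})$ is the set of $\lambda\in\overline{\Q}^*$ such that $\Gamma'(\lambda\x)$ is proportional to $\Gamma(\x)$ for some nonhomogeneous $\Gamma,\Gamma'\in\mathcal{S}$, possibly equal. We write $H(f)$ when $\mathcal{S}$ is the set of singular polynomials of $f$.
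\item A number $\lambda\in\overline{\Q}^*$ is \textbf{tame} if $\lambda^e$ is totally positive for some $e\geq 1$. Roots of unity and nonzero totally real numbers are tame.
\end{enumerate}
\end{defi}

If $P$ is squarefree and vanishes at $f$, the singular polynomials divide $\Delta:=\mathrm{Res}_y(P,\partial P/\partial y)$, and the singular points are roots of it. So our hypotheses can be checked on the factors of $\Delta$.

\begin{lemma}\label{lemma:line}
Let $f\in K[[\x]]$ have degrees $(d_x,d_y)$, and let $L$ be an algebraic closure of $K(\x)$. The series $f(t\x)=\sum f_nt^n\in L[[t]]$ has degrees $(d_x,d_y)$. If the quotient of two of its singular points is an algebraic number, it belongs to $H(f)$.
\end{lemma}
\begin{proof}
The series is a root of $P(t\x,y)$. Set $\x':=t\x$, so that $K[\x,t^{\pm1}]=K[\x',t^{\pm1}]$. Any $\beta\in L^*$ is a root of a prime element $\pi$ of this ring, unique up to a unit. Suppose that $\pi$ is not associated to $\Gamma(\x')$ for any singular $\Gamma$. Then, above $\pi$, the extension generated by $f(\x')$ is unramified and $f(\x')$ is integral, so $\beta$ is not singular.

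Thus, if $\beta$ and $\lambda\beta$ are singular, they are roots of $\Gamma(t\x)$ and $\Gamma'(t\x)$ for some singular $\Gamma$ and $\Gamma'$. These are not homogeneous, since $\beta\neq 0$. If $\lambda\in\overline{\Q}^*$, the primes $\Gamma(t\x)$ and $\Gamma'(\lambda t\x)$ both vanish at $\beta$, so they are associated. It remains to set $t=1$.
\end{proof}

\begin{ex}\label{ex:first}
Let $r=2$ and $P=\ell_0+\ell_1y+\ell_2y^2$ with $\deg\ell_i\leq 1$, as in \cite[Example 2.5]{hm}. Suppose that $\ell_1^2-4\ell_0\ell_2$ is irreducible of degree $2$ with a nonzero linear part. This polynomial and $\ell_2$ are the only possible singular polynomials, so $H(f)\subseteq\{1\}$ for any root $f\in K[[\x]]$.

Next, let $\Gamma:=1-2x_1+x_2^2$ and $g:=\Gamma^{-1/2}$. The components $g_n$ are the homogenized Legendre polynomials. For any $N\in\N$, the series
$$f:=\sum_{n\geq0}(n-N)g_n=(x_1-x_2^2-N\Gamma)\,\Gamma^{-3/2}$$
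has degrees $(6,2)$, with $H(f)=\{1\}$ and $\mathcal{Z}(f)=\{N\}$. So the degrees of a series cannot bound the size of the elements of $\mathcal{Z}(f)$, only their number.
\end{ex}

The following standard lemma turns transcendental numbers into nonconstant functions. We denote by $\C\{u\}$ the ring of germs of holomorphic functions at $0$.

\begin{lemma}[Deformation Lemma]\label{lemma:deform}
Let $K_0\subset\C$ be an algebraically closed field of finite transcendence degree, and $T\subset K_0$ a finite set of transcendental numbers. There is a ring embedding $K_0\to\C\{u\}$, $\xi\mapsto\xi(u)$, such that $\xi(0)=\xi$ for all $\xi$, and $\xi(u)$ is nonconstant for $\xi\in T$. It is constant for $\xi\in\overline{\Q}$.
\end{lemma}
\begin{proof}
Let $\tau_1,\ldots,\tau_p$ be a transcendence basis and $(v_i)\in\C^p$. The substitution $\tau_i\mapsto\tau_i+v_iu$ embeds $\Q(\tau_1,\ldots,\tau_p)$ into $\C\{u\}$. By the implicit function theorem, it extends uniquely to $K_0$ with $\xi(0)=\xi$. One has $\xi'(0)=\sum v_i\,\partial\xi/\partial\tau_i$. For $\xi$ transcendental this is a nonzero linear form in $(v_i)$, so a general choice of $(v_i)$ is suitable. For $\xi\in\overline{\Q}$, the germ $\xi(u)$ is a root of a constant polynomial.
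\end{proof}

\section{Splitting a vanishing coefficient}\label{section:split}

In this section and the next, $f=\sum c_nt^n\in\C[[t]]$ has degrees $(a,b)$, and $P\in\C[t,y]$ is an irreducible polynomial vanishing at $f$.

\begin{notation}\label{nota:contour}
Let $B=\{\beta_1,\ldots,\beta_m\}$ be the set of nonzero roots of $\Delta$, so $m\leq(2b-1)a$. Two points of $B$ are in the same \textbf{class} if their quotient is an algebraic number. The leading coefficient of $P$ divides $\Delta$. Hence, by Cauchy's bound, the roots $y$ of $P$ satisfy:
\begin{equation}\label{equ:growth}
y=O(|t|^a)\textrm{ at }\infty,\qquad y=O(|t|^{-a})\textrm{ at }0,\qquad y=O(|t-\beta_j|^{-a})\textrm{ at }\beta_j.
\end{equation}
The sets $\Lambda_j:=\{z\in\C\ |\ \beta_je^z\in B\}$ are discrete, with bounded real parts. We fix $\varepsilon\in(0,\pi/4)$ such that none of them meets the sector $0<\arg z\leq2\varepsilon$. For a small $\eta>0$, we denote:
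\begin{itemize}
\item $\ell:=e^{i\varepsilon}\R_{\geq0}$ and $D:=\{|z|\leq2\eta\}\cup\{\varepsilon/2\leq\arg z\leq3\varepsilon/2\}$, so that $D\cap\Lambda_j=\{0\}$;
\item $\H$ the path which comes from infinity along $\ell$, runs clockwise around the circle $|z|=\eta$, and returns along $\ell$;
\item $\langle\varphi\rangle(s):=\frac{1}{2\pi i}\int_\H\varphi(z)e^{-sz}dz$, for real $s>a$.
\end{itemize}
\end{notation}

The spirals $S_j:=\beta_je^{\ell}$ are pairwise disjoint. Their complement $\Omega$ in $\C$ is stable under multiplication by $e^{-z}$ for $z\in\ell$. So it is simply connected, and $f$ extends to it. We set $J_j(s):=\langle f(\beta_je^z)\rangle(s)$, using the boundary values of $f$ on the two sides of $S_j$. As in singularity analysis \cite[Chapter VI]{fs}, we push the contour in Cauchy's formula to infinity. By (\ref{equ:growth}), we obtain for $n>a$:
\begin{equation}\label{equ:cauchy}
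c_n=\sum_{j=1}^m\beta_j^{-n}J_j(n)=\sum_Cc_{n,C},\qquad\textrm{where}\quad c_{n,C}:=\sum_{\beta_j\in C}\beta_j^{-n}J_j(n)
\end{equation}
and $C$ ranges over the classes. Note that $J_j=0$ if $\beta_j$ is not singular.

\begin{theo}\label{theo:split}
There is a set $\mathcal{E}$ of at most $5a^2b^4$ integers such that, for any $n>a$ outside $\mathcal{E}$, one has $c_n=0$ if and only if $c_{n,C}=0$ for every class $C$.
\end{theo}

The proof relies on four lemmas. Let us call \emph{admissible} a holomorphic function $\varphi$ on the universal cover of $D\setminus\{0\}$ which is $O(|e^{az}|)$ at infinity, and is given near $0$ by a convergent Puiseux series $\sum_{\nu\geq-a}\varphi_\nu z^\nu$. By Watson's lemma, $J=\langle\varphi\rangle$ has the following asymptotic expansion as $s\to+\infty$:
\begin{equation}\label{equ:watson}
\widehat{J}=\sum_\nu\kappa_\nu\varphi_\nu s^{-\nu-1},\qquad\kappa_\nu:=\frac1{2\pi i}\int_\H z^\nu e^{-z}dz.
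\end{equation}
By Hankel's formula, $\kappa_\nu=0$ if and only if $\nu\in\N$. The first lemma is a classical property of Borel summation \cite{balser}, of which we include a proof.

\begin{lemma}\label{lemma:borel}
Let $F(s)$ be a polynomial in $s$ and in finitely many functions $\langle\varphi\rangle(s)$ with $\varphi$ admissible. If the asymptotic expansion of $F$ is zero, then $F=0$ on $(a,+\infty)$.
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ be the space of holomorphic functions $\psi$ on the sector $\varepsilon/2<\arg z<3\varepsilon/2$ which have at most exponential growth, and are given near $0$ by a convergent Puiseux series with nonnegative exponents. It is stable under the convolution
$$(\psi_1*\psi_2)(z)=z\int_0^1\psi_1(z\xi)\,\psi_2(z(1-\xi))\,d\xi.$$
Set $\mathcal{L}\psi:=\int_\ell\psi(z)e^{-sz}dz$ for large $s$. Since $\mathcal{L}$ turns convolutions into products and $\mathcal{L}1=s^{-1}$, the functions $s^k\mathcal{L}\psi$, with $k\in\N$ and $\psi\in\mathcal{B}$, form a $\C$-algebra. It contains all the rational powers of $s$.

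It also contains $\langle\varphi\rangle$. Indeed, the terms of $\varphi$ with $\nu<0$ contribute finitely many powers of $s$. The rest of $\varphi$ is bounded at $0$, so it contributes $\mathcal{L}\psi$, where $2\pi i\psi$ is the difference of its two determinations along $\ell$.

Hence $F=s^k\mathcal{L}\psi$ for large $s$. By Watson's lemma, the Puiseux series of $\psi$ is zero, so $\psi=0$. We conclude by the analyticity of $F$ on $(a,+\infty)$.
\end{proof}

Let us now deform the equation. Let $K_0$ be the algebraic closure in $\C$ of the field generated by the coefficients of $P$. It contains $B$ and, by the Newton-Puiseux theorem, all the $c_n$. We apply Lemma \ref{lemma:deform} to the transcendental quotients $\beta_i/\beta_j$. On a small disc $U$ centred at $0$, we get a polynomial $P(t,y;u)$ with holomorphic coefficients. The factorizations of $\Delta$ and of the leading coefficient of $P$ are preserved, with $\beta_j(u)$ in place of $\beta_j$. So, for $U$ small, the properties of $D$ and of the spirals persist, and (\ref{equ:growth}) is uniform in $u$. The logarithmic derivative $\beta_j'(u)/\beta_j(u)$ depends only on the class $C$ of $\beta_j$. We denote it by $\lambda_C$. \emph{The functions $\lambda_C$ are pairwise distinct.}

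Set $q:=b!$. For small $t\neq0$, the roots of $P(t,y;u)$ are convergent Laurent series in $t^{1/q}$ with coefficients holomorphic on $U$. The formal root $\sum c_n(u)t^n$ must be one of them. Hence the $c_n(u)$ are holomorphic on $U$, and (\ref{equ:cauchy}) holds for all $u\in U$. Moreover, $c_n=0$ implies that $c_n(u)$ vanishes identically.

We will need all the branches of $P$. A \emph{cycle} $\gamma$ is the choice of an index $j$ and of a root $\varphi_\gamma(z,u)=y(\beta_j(u)e^z;u)$ of $P$ along $\H$. There are at most $bm$ cycles. We set:
$$J_\gamma(s,u):=\langle\varphi_\gamma(\cdot,u)\rangle(s),\qquad I_\gamma(n,u):=\beta_j(u)^{-n}J_\gamma(n,u)=\frac1{2\pi i}\int_\gamma y\,t^{-n}\frac{dt}{t}.$$
Write $\partial:=\partial/\partial u$. By Cauchy's inequalities in $u$, the derivatives $\partial^ky$ at fixed $t$ satisfy:
\begin{equation}\label{equ:growth2}
\partial^ky=O(|t|^a)\textrm{ at }\infty,\qquad O(|t|^{-a})\textrm{ at }0,\qquad O(|t-\beta_j(u)|^{-a-k})\textrm{ at }\beta_j(u).
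\end{equation}
Since the path in the $t$-plane may be kept fixed locally in $u$, we have for $n>a$:
\begin{equation}\label{equ:derive}
\partial^kI_\gamma(n,u)=\frac1{2\pi i}\int_\gamma(\partial^ky)\,t^{-n}\frac{dt}t.
\end{equation}
Likewise, the derivatives $\partial^k\varphi_\gamma$ at fixed $z$ are admissible, so the expansion of $\partial^kJ_\gamma$ is $\partial^k\widehat{J}_\gamma$. These expansions belong to the differential field
$$\mathbb{F}:=\mathcal{M}(U)((s^{-1/q})),$$
where $\mathcal{M}(U)$ denotes the meromorphic functions on $U$. Its field of constants for $\partial$ is $\C((s^{-1/q}))$.

\begin{notation}
For a class $C$, consider the cycles $\gamma$ attached to the points of $C$. We denote by $E_C(n)$ the $\C$-span of the functions $I_\gamma(n,\cdot)$ on $U$, and by $\rho_C$ the dimension of the span of the $\widehat{J}_\gamma$ over $\C((s^{-1/q}))$. We \emph{select} $\rho_C$ cycles which give a basis of the latter space. We set $\rho:=\sum_C\rho_C\leq bm$.
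\end{notation}

\begin{lemma}\label{lemma:dim}
For every $n>a$, one has $\dim E_C(n)\leq\rho_C$.
\end{lemma}
\begin{proof}
For each fixed $u$, the Wronskian with respect to $u$ of any $\rho_C+1$ of the functions $J_\gamma$ has zero asymptotic expansion. By Lemma \ref{lemma:borel}, it vanishes for all $s>a$. So the $J_\gamma(n,\cdot)$ span a space of dimension at most $\rho_C$. The same holds for the $I_\gamma(n,\cdot)$, since the $\beta_j(u)$ with $\beta_j\in C$ are constant multiples of each other.
\end{proof}

If $\rho=0$, all the $c_{n,C}$ vanish and the theorem is clear. We assume that $\rho\geq1$.

\begin{lemma}\label{lemma:wronski}
There is $u_0\in U$ such that, for all large $n$, the Wronskian of the $\rho$ selected functions $I_\gamma(n,\cdot)$ does not vanish at $u_0$.
\end{lemma}
\begin{proof}
Up to a nowhere vanishing factor, this Wronskian is $W(n,u)$, where
$$W(s,u):=\det\left((\partial-s\lambda_{C(\gamma)})^kJ_\gamma\right)_{0\leq k<\rho,\ \gamma\textrm{ selected}}$$
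and $C(\gamma)$ is the class of $\gamma$. It suffices to show that its expansion $\widehat{W}\in\mathbb{F}$ is nonzero, and to take for $u_0$ a point where the first coefficient of $\widehat{W}$ does not vanish.

Suppose that $\widehat{W}=0$, and set $\xi:=s^{-1}\partial$. A relation between the rows gives a nonzero operator $M=\sum_{k<\rho}m_k\xi^k$ with $m_k\in\mathbb{F}$ such that, for each $C$, the operator $M_C:=\sum m_k(\xi-\lambda_C)^k$ annihilates the $\rho_C$ selected series of the class $C$.

Let $v$ be the valuation of $\mathbb{F}$ with $v(s^{-1})=1$. For a nonzero operator, multiply by the power of $s$ which makes the least valuation of its coefficients zero, and reduce them to $\mathcal{M}(U)$. This defines its \emph{symbol} $\sigma$, a nonzero commutative polynomial in $\mathcal{M}(U)[\xi]$. For $h\in\mathbb{F}^*$ one has $\xi h-h\xi=s^{-1}\partial(h)$ and $v(s^{-1}\partial(h))>v(h)$. Therefore $\sigma$ is multiplicative, and $\sigma(M_C)(\xi)=\sigma(M)(\xi-\lambda_C)$.

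An operator annihilating $h\neq0$ is right divisible by $\xi-s^{-1}\partial(h)/h$. This factor has symbol $\xi$, and its kernel consists of the constant multiples of $h$. By induction, if a nonzero operator annihilates $k$ elements which are independent over the constants, then $\xi^k$ divides its symbol. So $(\xi+\lambda_C)^{\rho_C}$ divides $\sigma(M)$ for each $C$. The $\lambda_C$ being distinct, we get $\deg\sigma(M)\geq\rho$, a contradiction.
\end{proof}

So far, we have no control on ``large $n$''. To obtain it, we fix $u=u_0$ and write $\beta_j$ and $B$ for their values at $u_0$. Let $t:X\to\mathbb{P}^1$ be the compact Riemann surface of the roots of $P(t,y;u_0)$, possibly disconnected. The functions $g_k:=\partial^ky|_{u=u_0}$ are meromorphic on $X$. Let $\mathcal{A}$ be the space of meromorphic functions on $X$ whose poles are bounded by the pullback of the divisor $a[0]+a[\infty]+(a+\rho)\sum_j[\beta_j]$. As $m\leq(2b-1)a$ and $\rho\leq bm$, we have:
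\begin{equation}\label{equ:dimA}
\dim\mathcal{A}\leq b\left(2a+m(a+\rho)+1\right)\leq a^2b\,(4b^3-4b^2+3b+2)\leq5a^2b^4.
\end{equation}
By (\ref{equ:growth2}), $g_0,\ldots,g_{\rho-1}$ belong to $\mathcal{A}$. The point of the next lemma is that $\mathcal{A}$ does not depend on $n$.

\begin{lemma}\label{lemma:exact}
Let $n>a$ be an integer and $g\in\mathcal{A}$. The integrals of $\omega:=g\,t^{-n}dt/t$ along all the cycles vanish if and only if $g=t\frac{dG}{dt}-nG$ for some $G\in\mathcal{A}$.
\end{lemma}
\begin{proof}
The equality means that $\omega=d(t^{-n}G)$. As $t^{-n}G$ vanishes above $\infty$, the condition is sufficient.

Conversely, for $R$ large, the part of $X$ above $\{R<|t|\leq\infty\}$ is a disjoint union of discs. On them $\omega$ is holomorphic, since $n>a$. So it has there a unique primitive $\Phi$ vanishing above $\infty$, and $\Phi=O(|t|^{a-n})$. Consider the path which leaves $\{|t|>R\}$ along $S_j$, turns around $\beta_j$ and comes back. The vanishing of the integrals says that the continuation of $\Phi$ along any lift of this path is again $\Phi$. These $m$ paths, together with a large circle, generate the fundamental group of $\C^*\setminus B$. Hence $\Phi$ extends to a single-valued primitive of $\omega$ above $\C^*\setminus B$, and so to a meromorphic function on $X$. By integration, $\Phi$ is $O(|t|^{-a-n})$ above $0$ and $O(|t-\beta_j|^{-a-\rho})$ above $\beta_j$. Thus $G:=t^n\Phi$ belongs to $\mathcal{A}$.
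\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:split}]
For $n>a$, consider the linear map defined on $\C^\rho\oplus\mathcal{A}$ by:
$$\Psi_n(\mu,G):=\sum_{k<\rho}\mu_kg_k-t\frac{dG}{dt}+nG.$$
It is injective for large $n$. Indeed, if $\Psi_n(\mu,G)=0$, then Lemma \ref{lemma:exact} and (\ref{equ:derive}) give $\sum\mu_k\partial^kI_\gamma(n,u_0)=0$ for all $\gamma$, so $\mu=0$ by Lemma \ref{lemma:wronski}. Then $t^{-n}G$ is locally constant and vanishes above $\infty$, so $G=0$.

The maps $\Psi_n$ take their values in a fixed space of finite dimension. In their matrix, $\rho$ columns are constant and the others are affine in $n$. So some maximal minor is a nonzero polynomial in $n$ of degree at most $\dim\mathcal{A}$. By (\ref{equ:dimA}), the set $\mathcal{E}$ of the $n>a$ for which $\Psi_n$ is not injective has at most $5a^2b^4$ elements.

We claim that the sum $E(n):=\sum_CE_C(n)$ is direct for $n>a$, $n\notin\mathcal{E}$. Otherwise, $\dim E(n)<\rho$ by Lemma \ref{lemma:dim}. So the $\rho$ linear forms $h\mapsto\partial^kh(u_0)$, $k<\rho$, are dependent on $E(n)$. By (\ref{equ:derive}), there is $\mu\neq0$ such that $g=\sum\mu_kg_k$ satisfies the first condition of Lemma \ref{lemma:exact}. Hence $\Psi_n$ is not injective, which proves the claim.

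Finally, suppose that $c_n=0$ for such an $n$. Then $\sum_Cc_{n,C}(u)=c_n(u)$ vanishes on $U$, and $c_{n,C}(u)\in E_C(n)$. So each $c_{n,C}(u)$ vanishes, in particular at $u=0$. The converse follows from (\ref{equ:cauchy}).
\end{proof}

\section{A Descartes rule for the contributions.}\label{section:descartes}

We return to $u=0$ and to the functions $J_j$ of Formula (\ref{equ:cauchy}). We will use the following consequence of Rolle's theorem. Let $\Pi$ be a real polynomial with only real roots, and $F$ a nonzero real analytic function on an interval. If $\Pi(-d/ds)F$ has no zero, or vanishes identically, then $F$ has at most $\deg\Pi$ zeros.

\begin{theo}\label{theo:descartes}
Let $F(s)=\sum_{i=1}^k\mu_ie^{-w_is}J_{j_i}(s)$ with $\mu_i\in\C$ and $w_i\in\R$. Either $F$ vanishes identically, or it has at most $12\,k^2a^2b^{4k}$ zeros in $(a,+\infty)$.
\end{theo}
\begin{proof}
Multiplying $F$ by a constant, we may assume that $\mathrm{Re}\,F$ is not identically zero. We bound its number of zeros. Let $Z$ be the union of the sets $w_i+(\Lambda_{j_i}\cap\R_{\geq0})$, so that $|Z|\leq km$. Set $\Pi_0(z):=\prod_{w\in Z}(z-w)^a$.

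Applying $\Pi_0(-d/ds)$ to the $i$-th term multiplies its integrand by $\Pi_0(z+w_i)$. By (\ref{equ:growth}), the new integrand is bounded near each point of $\Lambda_{j_i}\cap\R_{\geq0}$, on every sheet. So we can shrink the circle of $\H$ to a point. Then we can rotate $\ell$ onto the positive real axis, since $\Lambda_{j_i}$ does not meet the sector $0<\arg z\leq\varepsilon$. We obtain:
$$\Pi_0\left(-\frac d{ds}\right)\mathrm{Re}\,F(s)=\int_{\min Z}^{+\infty}\Pi_0(z)\,\mathrm{Re}\,\psi(z)\,e^{-sz}dz.$$
Here, on each of the $|Z|$ open intervals cut out by $Z$, the function $\psi$ is a linear combination of $2k$ algebraic functions of $\tau:=e^z$, each of degrees $(a,b)$.

On such an interval, $\mathrm{Re}\,\psi$ is a linear combination of these functions and their complex conjugates, so of $4k$ algebraic functions of degrees $(a,b)$. On the curve defined by $\tau$ and these $4k$ functions, each of the latter has at most $ab^{4k-1}$ poles, counted with multiplicity. Hence $\mathrm{Re}\,\psi$ either vanishes identically on the interval, or has at most $4kab^{4k-1}$ zeros there.

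It follows that there is a nonzero real polynomial $\Pi_1$ with only real roots, of degree at most $|Z|(4kab^{4k-1}+1)$, such that $\Pi_1\Pi_0\,\mathrm{Re}\,\psi\geq0$. The function $(\Pi_1\Pi_0)(-d/ds)\,\mathrm{Re}\,F$ is then positive or identically zero. Since $m\leq 2ab$, the number of zeros of $\mathrm{Re}\,F$ is at most:
$$\deg(\Pi_0\Pi_1)\leq km\,(a+1+4kab^{4k-1})\leq12\,k^2a^2b^{4k}.\qedhere$$
\end{proof}

\section{Vanishing terms of an algebraic multivariate series.}\label{section:main}

We begin with the case of one variable over an arbitrary field $K$.

\begin{theo}\label{theo:one}
Let $f=\sum c_nt^n\in K[[t]]\setminus K[t]$ have degrees $(d_x,d_y)$.
\begin{enumerate}
\item If the quotient of any two distinct singular points of $f$ is transcendental over $\Q$, then $|\mathcal{Z}(f)|\leq20\,d_x^2d_y^4$.
\item Suppose that any such quotient is transcendental or tame. Let $e\geq1$ be such that the $e$-th powers of the tame ones are totally positive. Then, in each residue class modulo $e$, either $c_n=0$ for all $n>d_x$, or $c_n=0$ for at most $60\,d_x^4d_y^{10d_xd_y}$ values of $n$.
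\end{enumerate}
\end{theo}
\begin{proof}
The series and its singular points are defined over the algebraic closure of a finitely generated field. We embed this field into $\C$, and use the notation of Section \ref{section:split}.

(1) Since $f$ is not a polynomial, some $J_j$ is nonzero by (\ref{equ:cauchy}). The point $\beta_j$ is then singular, and it is the only singular point of its class $C$. So $c_{n,C}=\beta_j^{-n}J_j(n)$. By Theorem \ref{theo:split}, $c_n=0$ implies that $n\leq a$, or $n\in\mathcal{E}$, or $J_j(n)=0$. Theorem \ref{theo:descartes} with $k=1$ gives:
$$|\mathcal{Z}(f)|\leq(a+1)+5a^2b^4+12a^2b^4\leq20a^2b^4.$$

(2) Fix a residue $n_0$ modulo $e$. The singular points of a class $C$ can be written $\beta_j=\beta_C\zeta_j\exp(w_j)$, with $\beta_C\in C$, $\zeta_j^e=1$ and $w_j\in\R$. For $n\equiv n_0$ and $n>a$, we have $c_{n,C}=\beta_C^{-n}F_C(n)$, where
$$F_C(s):=\sum_j\zeta_j^{-n_0}\exp(-w_js)J_j(s).$$
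If all the $F_C$ vanish identically, then $c_n=0$ for all these $n$. Otherwise we argue as in (1) with a nonzero $F_C$ and $k\leq2ab$. This gives the bound $(a+1)+5a^2b^4+48a^4b^{8ab+2}\leq60a^4b^{10ab}$.
\end{proof}

\begin{remark}
For $K=\C$, the proof of (1) only requires \emph{one} point $\beta_j$ with $J_j\neq0$ whose quotients by the other singular points are transcendental. The quotients of the other points are unrestricted. By (\ref{equ:watson}), $J_j\neq0$ as soon as the continuation of $f$ to $\Omega$ is not holomorphic at $\beta_j$. This point need not lie on the circle of convergence, so its contribution may be exponentially smaller than the others.
\end{remark}

\begin{theo}\label{theo:several}
Let $f\in K[[\x]]\setminus K[\x]$ have degrees $(d_x,d_y)$.
\begin{enumerate}
\item If $H(f)\subseteq\{1\}$, then at most $20\,d_x^2d_y^4$ homogeneous components of $f$ vanish.
\item If all the elements of $H(f)$ are tame, there is $e\geq1$ such that, in each residue class modulo $e$, either $f_n=0$ for all $n>d_x$, or $f_n=0$ for at most $60\,d_x^4d_y^{10d_xd_y}$ values of $n$.
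\end{enumerate}
The hypothesis of (2) holds whenever no map $\x\mapsto\lambda\x$ sends a singular hypersurface of $f$ onto a different one.
\end{theo}
\begin{proof}
We apply Theorem \ref{theo:one} to $f(t\x)$, by means of Lemma \ref{lemma:line}. For the last assertion, suppose that $\Gamma(\lambda\x)$ is proportional to $\Gamma(\x)$, and that $\Gamma$ has nonzero components of degrees $i\neq j$. Then $\lambda^{i-j}=1$, so $\lambda$ is tame.
\end{proof}

\begin{ex}
For the quadratic equations of Example \ref{ex:first}, a root which is not a polynomial has at most $320$ vanishing components, whatever the coefficients of $\ell_0$, $\ell_1$, $\ell_2$ satisfying the stated condition.
\end{ex}

Let $\mathcal{L}_r$ be the field of iterated Puiseux series over $K$, as in \cite[Section 1]{hm}. Its elements are Puiseux series in $x_1$ with coefficients in the algebraically closed field $\mathcal{L}_{r-1}$ of iterated Puiseux series in $x_2,\ldots,x_r$.

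\begin{coro}\label{coro:puiseux}
Let $f=\sum_nc_nx_1^{n/p}\in\mathcal{L}_r$ have degrees $(d_x,d_y)$, with $p$ minimal. Suppose that $\lambda\in\overline{\Q}^*$ is tame whenever $\Gamma'(\lambda x_1,x_2,\ldots,x_r)$ is proportional to $\Gamma(\x)$, for singular polynomials $\Gamma,\Gamma'$ which involve $x_1$ and are not multiples of it. Then there is $e\geq1$ such that, in each residue class of $\N$ modulo $e$, either $c_n=0$ for all large $n$, or the number of $n$ with $c_n=0$ is bounded in terms of $d_x$ and $d_y$ only.
\end{coro}
\begin{proof}
One has $p\leq b$, and $c_n=0$ for $n<-ap$. With $t:=x_1^{1/p}$, the series $t^{ap}f\in\mathcal{L}_{r-1}[[t]]$ has degrees bounded in terms of $a$ and $b$. The $p$-th powers of its singular points are roots in $x_1$ of singular polynomials. As in Lemma \ref{lemma:line}, an algebraic quotient of two singular points therefore has a tame $p$-th power, so it is tame. Theorem \ref{theo:one} applies, unless $t^{ap}f$ is a polynomial, in which case there is nothing to prove.
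\end{proof}

The hypothesis $H(f)\subseteq\{1\}$ depends on the point at which an algebraic function is expanded. In several variables it rarely fails:

\begin{coro}\label{coro:point}
Let $f\notin K[\x]$ be an algebraic function of degrees $(d_x,d_y)$. Suppose that its singular hypersurfaces do not include two parallel hyperplanes. Then, at every point of a dense Zariski open subset of $K^r$, the Taylor series of each branch of $f$ has at most $20\,d_x^2d_y^4$ vanishing homogeneous components.
\end{coro}
\begin{proof}
Let $V$, $V'$ be singular hypersurfaces. By Theorem \ref{theo:several}, it suffices to show that the centres of the homotheties of ratio $\neq1$ sending $V$ onto $V'$ are not Zariski dense. These homotheties lie in one coset of the stabilizer of $V$ in the group of maps $\x\mapsto\lambda\x+\underline{v}$. If this stabilizer has dimension less than $r$, we are done. Otherwise, it contains a space of translations of dimension $r-1$, so $V$ is a hyperplane. Then $V'$ is parallel to $V$, so $V'=V$, and the centres lie on $V$.
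\end{proof}

We come to the second problem of the introduction.

\begin{coro}\label{coro:unique}
Let $f,g\in K[[\x]]$ have degrees $(d_x,d_y)$, and let $\mathcal{S}$ be the union of their sets of singular polynomials. Suppose that $H(\mathcal{S})\subseteq\{1\}$. If $f_n=g_n$ for more than $80\,d_x^2d_y^{10}$ values of $n$, then $f-g$ is a polynomial.
\end{coro}
\begin{proof}
By taking a resultant, we see that $f-g$ has degrees $(2ab,b^2)$. Its singular polynomials belong to $\mathcal{S}$, since a compositum of unramified extensions is unramified. So Theorem \ref{theo:several} applies, and $20(2ab)^2(b^2)^4=80a^2b^{10}$.
\end{proof}

We do not claim that these bounds are optimal. For the generic equation in one variable, the corresponding count can be made exactly. The coefficients $c_n$, $n\geq1$, are unchanged when $P$ is multiplied by a constant or $y$ is translated. So they depend on at most $(d_x+1)(d_y+1)-2$ parameters.

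\begin{propo}\label{propo:generic}
Let $P(t,y)$ be the polynomial of degrees $(d_x,d_y)$ with indeterminate coefficients, and $\sum c_nt^n$ one of its roots. Any $(d_x+1)(d_y+1)-2$ of the coefficients $c_n$, $n\geq1$, are algebraically independent over $\Q$. Hence all the other $c_n$, $n\geq1$, are algebraic over them.
\end{propo}
\begin{proof}
The pairs $(P,c_0)$, where $c_0$ is a simple root of $P(0,y)$, form an irreducible variety on which the $c_n$ are regular functions. So it suffices to find a complex family on which the chosen coefficients have a nonzero Jacobian determinant. Consider the equation:
$$(Qy-R)\prod_{j=1}^{b-1}(y-b_j)=\delta\sum_{j=1}^{b-1}A_j\prod_{i\neq j}(y-b_i),$$
where $Q,R,A_j\in\C[t]$, $\deg Q\leq a$, $\deg R\leq a$, $Q(0)=1$, $R(0)=0$, $\deg A_j<a$ and $b_j\neq0$. For fixed $\delta$, it has $2a+(a+1)(b-1)=(a+1)(b+1)-2$ parameters. One of its roots is:
$$\frac RQ+\delta\sum_j\frac{A_j}{R-b_jQ}+O(\delta^2).$$
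We work at the point where $R/Q=\sum_{i=1}^at/(1-t/i)$ and $b_j=j$. This fraction is increasing between its poles, so $Q\prod_j(R-b_jQ)$ has $ab$ distinct positive roots. We choose a root $\alpha_j$ of $R-b_jQ$, and take $A_j=(R-b_jQ)/(t-\alpha_j)$.

Divide by $\delta$ the derivatives of the root with respect to the $A_j$ and the $b_j$, and let $\delta$ tend to $0$. Modulo constants, the derivatives with respect to $Q$ and $R$ span the proper fractions with denominator $Q^2$. Those with respect to $A_j$ and $b_j$ span the proper fractions with denominator $(t-\alpha_j)(R-b_jQ)$. So the sequences of Taylor coefficients, for $n\geq 1$, form a basis of the solutions of a linear recurrence of order $(a+1)(b+1)-2$ with positive characteristic roots. By Rolle's theorem, a nonzero solution has fewer zeros than this order. Hence the limit determinant is nonzero, and so is the Jacobian determinant for small $\delta\neq0$.
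\end{proof}

\begin{remark}\label{rem:open}
For any algebraic $g\in\overline{\Q}[[t]]$, the series $f=g(x_1+\cdots+x_r)$ satisfies $\mathcal{Z}(f)=\mathcal{Z}(g)$. So the hypothesis on $H(f)$ cannot be removed from Theorem \ref{theo:several} without solving Rubel's problem for all algebraic series over $\overline{\Q}$. For such a series $g$ there is a single class, and Theorem \ref{theo:split} is empty. When this class contains quotients which are not tame, we obtain no information on $\mathcal{Z}(g)$.
\end{remark}

\end{document}
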